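# Positivity for mirabolic quantum $\mathfrak{sl}_n$ by a monotonicity argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Ma and Zhang constructed a canonical basis of modified mirabolic quantum $\mathfrak{sl}_n$ and proved that it is positive for the action and the coaction of $\dot U_v(\mathfrak{sl}_n)$. We give a simpler proof. The main point is that the multiplicities of intersection cohomology complexes in a fixed monomial can only decrease as the dimension grows. Being nonnegative integers, they stabilize. The proof uses no multiplication formulas for the standard basis, no stabilization algebra, no bar involution and no inner product.

## 1. The theorem

Fix $n\ge2$. Put $\mathcal A=\mathbb Z[v^{\pm1}]$ and $\mathcal A^+=\mathbb N[v^{\pm1}]$.

### The mirabolic quantum group

Let $U=U_v(\mathfrak{sl}_n)$ over $\mathbb Q(v)$. The algebra $M$ of [Ro, FZM, GR] is obtained by adjoining an idempotent $L$ that commutes with all $K_i$ and with $E_i,F_i$ for $i\ge2$, subject to
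$$LE_1L=LE_1,\qquad (v+v^{-1})E_1LE_1=v^{-1}E_1^2L+vLE_1^2,$$
$$LF_1L=F_1L,\qquad (v+v^{-1})F_1LF_1=v^{-1}LF_1^2+vF_1^2L.$$
It contains $U$. It is a $U$-comodule algebra [GR] under
$$\rho(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad \rho(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i,$$
$$\rho(K_i)=K_i\otimes K_i,\qquad\rho(L)=1\otimes L.$$

Let $\dot U\subset\dot M$ be the modified forms, with idempotents $1_\lambda$ for $\lambda\in\mathbb Z^n/\mathbb Z(1,\dots,1)$. Let $\dot M_{\mathcal A}$ be the $\mathcal A$-subalgebra generated by all $1_\lambda$, $E_i^{(r)}1_\lambda$, $F_i^{(r)}1_\lambda$ and $L1_\lambda$. On $\dot M$, the coaction is the formal sum of its *components*
$$1_{\lambda^1+\lambda^2}\dot M1_{\mu^1+\mu^2}\longrightarrow 1_{\lambda^1}\dot U1_{\mu^1}\otimes1_{\lambda^2}\dot M1_{\mu^2}.$$

### Orbits

Fix a finite field $\Bbbk$. Let $V=\Bbbk^d$ and $G=GL(V)$. Let $X$ be the variety of flags $f=(0=f_0\subseteq\dots\subseteq f_n=V)$, and write $|f|_i=\dim f_i/f_{i-1}$.

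For two flags $f,f'$ there is a decomposition $V=\bigoplus V_{ij}$ with
$$f_i\cap f'_j=\bigoplus_{k\le i,\ l\le j}V_{kl}.$$
Their relative position is the matrix $\operatorname{pos}(f,f')=A=(a_{ij})$ with $a_{ij}=\dim V_{ij}$.

Give $\{1,\dots,n\}^2$ the product order. The $G$-orbits on $Y=X\times X\times V$ are indexed by *decorated matrices* $(A,\Delta)$, where $\Delta$ is an antichain in the support of $A$ [MWZ]. For a point $(f,f',w)$, the set $\Delta$ consists of the maximal cells $(i,j)$ at which $w$ has a nonzero component. Stabilizers are connected, being open subsets of affine spaces.

Let $I(\Delta)$ be the lower set generated by $\Delta$, and let $\vartheta(\Delta)$ be the number of its diagonal cells. Put
$$W_\Delta=\sum_{(i,j)\in\Delta}f_i\cap f'_j,\qquad r_{ij}(A)=\sum_{k\le i,\ l\le j}a_{kl},\qquad \|A\|=\sum_{i,j}|i-j|\,a_{ij}.$$

Write $B\le A$ if $A$ and $B$ have the same row and column sums and $r_{ij}(B)\ge r_{ij}(A)$ for all $i,j$. Write $(B,\Gamma)\le(A,\Delta)$ if $B<A$, or if $B=A$ and $I(\Gamma)\subseteq I(\Delta)$. By semicontinuity, the union of the orbits $\le(A,\Delta)$ is closed. Also
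$$\|\operatorname{pos}(f,f')\|=\sum_h\dim\,(f_h+f'_h)/(f_h\cap f'_h).$$
This is a metric on flags, and $B\le A$ implies $\|B\|\le\|A\|$.

### Schur algebras

The mirabolic Schur algebra $\mathcal M_d$ [Ro] is free over $\mathcal A$ on the characteristic functions $e_o$ of the orbits. For every finite extension $\mathbb F_q$ of $\Bbbk$ and either square root $v$ of $q$, it specializes to the algebra of invariant functions on $Y(\mathbb F_q)$ with product
$$(xy)(f,f',w)=\sum_{g,u}x(f,g,u)\,y(g,f',w-u).$$
Identities may be checked in these specializations. The orbits with $\Delta=\emptyset$ span the ordinary $q$-Schur algebra $\mathcal S_d$.

We regard $x(f,f')$ as an element of the group algebra of $V$. Let $\epsilon_W$ be the uniform probability measure on a subspace $W$, so that $\epsilon_W\epsilon_{W'}=\epsilon_{W+W'}$. The standard homomorphisms $\phi_d$ from $M$ and $\dot M$ to $\mathbb Q(v)\otimes\mathcal M_d$ [FZM] have the following nonzero entries on generators:

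- $E_i(f,f')=v^{-|f'|_i}$ if $f'_i$ is a hyperplane in $f_i$ and the other steps agree;
- $F_i(f,f')=v^{-|f'|_{i+1}}$ if $f_i$ is a hyperplane in $f'_i$ and the other steps agree;
- $K_i(f,f)=v^{|f|_i-|f|_{i+1}}$ and $L(f,f)=\epsilon_{f_1}$;
- $1_\lambda(f,f)=1$ if $|f|$ represents $\lambda$.

We have $\phi_d(\dot M_{\mathcal A})\subseteq\mathcal M_d$.

Let $\ell(o)$ be the dimension of a fibre of the orbit $o$ over its first flag. Let $\mathcal C_o$ be the intersection cohomology (IC) complex of $\bar o$, placed in degree $0$ on $o$. The standard basis and the *IC basis* are
$$[o]=v^{-\ell(o)}e_o,\qquad \{o\}=v^{-\ell(o)}\sum_{o',i}\dim\mathcal H^i_{o'}(\mathcal C_o)\,v^ie_{o'}=[o]+\text{lower terms}.$$
An element of $\mathcal M_d$, or of $\mathcal S_{d_1}\otimes\mathcal M_{d_2}$, is *positive* if its coefficients in the IC basis lie in $\mathcal A^+$.

### Statement

Consider pairs $(A,\Delta)$, where $A$ is an integer matrix with nonnegative off-diagonal entries and $\Delta$ is an antichain whose off-diagonal cells lie in the support of $A$. Let $\widehat\Xi$ be the set of such pairs modulo $A\sim A+\mathrm{Id}$.

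Let $\alpha\in\widehat\Xi$ be the class of $(A,\Delta)$. If $d\equiv\sum a_{ij}\pmod n$, let $\alpha_d$ be its representative with entry sum $d$. Whenever $\alpha_d$ is a decorated matrix, as it is for large $d$, put
$$b_{\alpha,d}=v^{-\vartheta(\Delta)\lfloor d/n\rfloor}\{\alpha_d\}.$$
For $d$ in the other congruence classes, put $b_{\alpha,d}=0$.

**Theorem.**

**(a)** *For each $\alpha\in\widehat\Xi$ there is a unique $b_\alpha\in\dot M$ such that*
$$\phi_d(b_\alpha)=b_{\alpha,d}\quad\text{for all large }d.\tag{1}$$
*These elements form an $\mathcal A$-basis $\mathbf B$ of $\dot M_{\mathcal A}$, and hence a basis of $\dot M$. Those with $\Delta=\emptyset$ form Lusztig's canonical basis $\dot{\mathbf B}$ of $\dot U$.*

**(b)** *For $b\in\dot{\mathbf B}$, both $b\,b_\alpha$ and $b_\alpha b$ are $\mathcal A^+$-combinations of $\mathbf B$.*

**(c)** *Every component of $\rho(b_\alpha)$ is an $\mathcal A^+$-combination of $\dot{\mathbf B}\otimes\mathbf B$.*

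**(d)** *The element $\phi_d(b_\alpha)$ is positive for every $d$.*

### Earlier work and what is new

The theorem is due to Fan, Ma and Zhang [FMZ, Theorems 4.3.6, 5.1.2, 5.2.4 and Corollary 5.2.5]. Their basis satisfies (1), so by uniqueness it is $\mathbf B$. No proof below uses a result of [FMZ].

Theirs is the only earlier proof I know. The general positivity theorems of Fang and He [FH] concern ordinary modified quantum groups.

The proof in [FMZ] starts from the multiplication formulas and the stabilization algebra of [FZM]. It constructs monomials, a stabilized bar involution and an auxiliary basis for $\mathfrak{gl}_n$. It then proves asymptotic bounds on fibre dimensions and the convergence of an inner product. Finally it runs the orthogonalization procedure of McGerty [Mc] and Li–Wang [LW].

We replace these steps by two short arguments.

1. **Stabilization follows from positivity** (§2). The transition matrices from monomials to IC bases decrease coefficientwise as $d$ grows.
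2. **All monomials come from one intermediate flag** (§3). Their triangularity is the inequality $\dim(P\cap Q)\ge\dim P+\dim Q-\dim R$ for subspaces $P,Q\subseteq R$.

Positivity for fixed $d$ (§4) uses the same standard tools as [FMZ, LW, FL]. We include the pointwise purity needed to compare stalk dimensions with point counts.

In §5 we show directly from the presentation that the maps $\phi_d$ separate elements of $\dot M$. It therefore makes no difference whether $\dot M$ is defined by generators and relations or by stabilization: the latter algebra is a quotient of the former through which every $\phi_d$ factors.

### Results quoted

Besides the definitions above, we use the following standard results, none of which is specific to the mirabolic setting.

**(Q1)** [BLM, 3.9] For $A$ with nonnegative entries summing to $d$, there is a product $u_A$ of divided powers of the $E_i,F_i$ such that $\phi_d(u_A1_\lambda)=[A]+$ lower terms. Here $\lambda$ is the vector of column sums. The word $u_A$ has total degree $\|A\|$ and depends only on the off-diagonal entries. Each $E_i^{(r)}1_\mu$ and $F_i^{(r)}1_\mu$ maps to an IC basis element or to zero.

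**(Q2)** [SV; Mc; see LW, §3.2] For $b\in\dot{\mathbf B}$ there is a matrix $A$, with entry sum $d$ say, such that $\phi_{d+pn}(b)=\{A+p\,\mathrm{Id}\}$ for large $p$.

**(Q3)** [Lu2; LW, §3.3] The trivial representation of $\dot U$ factors through a character $\chi:\mathcal S_n\to\mathcal A$, and $\chi(\{A\})=\delta_{A,\mathrm{Id}}$. This is the sign character of the Hecke algebra, extended by zero.

**(Q4)** [BBD, §5] Purity is preserved by smooth pullback, external product and proper pushforward. A pure complex is geometrically a direct sum of shifted IC complexes. If $Z$ is smooth and $\pi:Z\to\bar o$ is projective and surjective, then $\mathcal C_o$ is a summand of $\pi_*\bar{\mathbb Q}_\ell$.

**(Q5)** [Br] Let $\mathbb G_m$ act on a normal variety $Z$, with fixed locus and attracting variety $Z^0\xleftarrow{\pi}Z^+\xrightarrow{\iota}Z$. Then $\pi_!\iota^*$ sends equivariant pure complexes to pure complexes of the same weight.

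**(Q6)** [Lu1, §23.3] Let $P,Q$ be finite-dimensional simple $U$-modules. Let $y\in P$ be a lowest weight vector of weight $-\lambda$, and $x\in Q$ a highest weight vector of weight $\mu$. Then $P\otimes Q$ is generated by $y\otimes x$. Its defining relations say that this vector has weight $\mu-\lambda$ and is killed by all $E_i^{\lambda_i-\lambda_{i+1}+1}$ and $F_i^{\mu_i-\mu_{i+1}+1}$.

We also use the braiding of finite-dimensional $U$-modules, the PBW theorem, and the fact that $U^-\otimes U^+$ is a domain.

## 2. Proof of the theorem

We deduce the theorem from three propositions, proved in §§3–5.

**Proposition A.** *There are elements $L_0=1,L_1,\dots,L_n\in M$ of weight zero such that each $L_h1_\mu$ lies in $\dot M_{\mathcal A}$ and has positive image under every $\phi_d$. For each $\alpha=(A,\Delta)\in\widehat\Xi$ there is an element*
$$m_\alpha=v^j\,u'L_{\vartheta(\Delta)}u''1_\lambda$$
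*such that $\phi_d(m_\alpha)=b_{\alpha,d}+$ lower terms whenever $\alpha_d$ is a decorated matrix. Here $j\in\mathbb Z$, the weight $\lambda$ is the class of the column sums of $A$, and $u',u''$ are products of divided powers whose degrees add up to $\|A\|$.*

**Proposition B.** *(i) A product, in either order, of positive elements of $\mathcal S_d$ and $\mathcal M_d$ is positive.*

*(ii) There is an $\mathcal A$-linear map $\rho:\mathcal M_{d_1+d_2}\to\mathcal S_{d_1}\otimes\mathcal M_{d_2}$ that preserves positivity and satisfies $\rho\,\phi_{d_1+d_2}=(\phi_{d_1}\otimes\phi_{d_2})\rho$.*

**Proposition C.** *An element of $\dot M$ killed by every $\phi_d$ is zero.*

**The transfer map.** Put $\tau=(\chi\otimes1)\rho:\mathcal M_{d+n}\to\mathcal M_d$. By (Q3) and B(ii), it preserves positivity and
$$\tau\,\phi_{d+n}=\phi_d.\tag{2}$$
By (2) and Proposition C, an element of $\dot M$ is determined by its images for large $d$. This gives uniqueness in (a).

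**Stabilization.** Fix a weight $\lambda$ and an integer $k$. Let $\Omega\subset\widehat\Xi$ be the finite set of classes whose column sums represent $\lambda$ and which satisfy $\|A\|\le k$. Take $d\equiv\sum\lambda_i\pmod n$ large. The $\alpha_d$ with $\alpha\in\Omega$ then form a lower set of decorated matrices, and the induced order on $\Omega$ is independent of $d$. Write
$$\phi_d(m_\alpha)=\sum_{\beta\in\Omega}P_d(\alpha,\beta)\,b_{\beta,d}\qquad(\alpha\in\Omega).$$
The matrix $P_d$ is unitriangular by Proposition A. Its entries lie in $\mathcal A^+$ by Proposition A, (Q1) and B(i).

By (2),
$$\tau(b_{\alpha,d+n})=\sum_{\beta\in\Omega}T_d(\alpha,\beta)\,b_{\beta,d},\qquad T_d=P_{d+n}^{-1}P_d.$$
So $T_d$ is unitriangular. Its entries lie in $\mathcal A^+$ because $\tau$ preserves positivity. Therefore
$$P_d-P_{d+n}=P_{d+n}(T_d-1)\quad\text{has entries in }\mathcal A^+.$$
The sum of all coefficients of all entries of $P_d$ is a nonnegative integer, and it drops whenever $P_{d+n}\ne P_d$. Hence $P_d$ equals a fixed matrix $P$ for all large $d$. The elements
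$$b_\alpha=\sum_{\beta\in\Omega}P^{-1}(\alpha,\beta)\,m_\beta\in\dot M_{\mathcal A}$$
satisfy (1). Every $\alpha$ lies in some $\Omega$, so existence is proved.

**The basis property.** Linear independence follows from (1). Let $x\in\dot M_{\mathcal A}1_\lambda$. By the triangle inequality for flags, all $\phi_d(x)$ are supported on $\|A\|\le k$ for some fixed $k$. So for large $d\equiv\sum\lambda_i$,
$$\phi_d(x)=\sum_{\alpha\in\Omega}c_\alpha(d)\,b_{\alpha,d},\qquad c_\alpha(d)\in\mathcal A.$$
Since $T_d=1$ for large $d$, equation (2) shows that $c_\alpha(d)$ is eventually a constant $c_\alpha$. Thus $x=\sum c_\alpha b_\alpha$.

By (Q2) and uniqueness, each element of $\dot{\mathbf B}$ is some $b_{A,\emptyset}$. Conversely, $b_{A,\emptyset}$ occurs in the expansion of $m_{A,\emptyset}\in\dot U$, so it belongs to $\dot{\mathbf B}$. This proves (a).

**Positivity.** Write $b\,b_\alpha=\sum c_\beta b_\beta$ and apply $\phi_d$ for a large $d$ in the congruence class of $\alpha$. The left side becomes positive, by B(i). The finitely many $b_\beta$ become distinct IC basis elements multiplied by powers of $v$. Hence $c_\beta\in\mathcal A^+$. The same argument applies to $b_\alpha b$, which proves (b).

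For (c), apply $\phi_{d_1}\otimes\phi_{d_2}$ to the given component, with $d_1,d_2$ large and in the congruence classes of $\mu^1,\mu^2$. The result is
$$(1_{\lambda^1}\otimes1_{\lambda^2})\,\rho(b_{\alpha,d_1+d_2})\,(1_{\mu^1}\otimes1_{\mu^2}),$$
which is positive by B(ii). Compare coefficients as before.

Finally, (d) follows from (1) by applying $\tau$ repeatedly. ∎

## 3. Monomials: proof of Proposition A

### The elements $L_h$

Put $L_0=1$ and $L_1=L$. For $1\le h<n$ define
$$L_{h+1}=vK_h\,(F_hL_hE_h-L_hE_hF_hL_h)+\frac{v^2K_h^2-1}{v^2-1}\,L_h.$$
By induction, $L_h1_\mu\in\dot M_{\mathcal A}$. We claim that $\phi_d(L_h)$ is diagonal, with
$$L_h(f,f)=\epsilon_{f_h}.\tag{3}$$

First, if $W\subseteq W'$ has codimension $b$, then
$$\sum_{\substack{W\subset T\subseteq W'\\ \dim T/W=1}}\epsilon_T=q^{b-1}\epsilon_{W'}+\frac{q^{b-1}-1}{q-1}\,\epsilon_W.\tag{4}$$
Indeed, both sides are $W$-invariant, agree outside $W$, and have the same total mass.

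Assume (3) for $h$. Put $a=|f|_h$, $b=|f|_{h+1}$ and $D=F_hL_hE_h-L_hE_hF_hL_h$. For $f'\ne f$, both products in $D(f,f')$ vanish unless the flags differ only at step $h$ and $f_h,f'_h$ are hyperplanes in their sum. In that case both equal $v^{1-a-b}\epsilon_{f_h+f'_h}$. So $D$ is diagonal, and (4) gives
$$D(f,f)=v^{1-a-b}\Big(q^{b-1}\epsilon_{f_{h+1}}+\frac{q^{b-1}-1}{q-1}\epsilon_{f_h}-\frac{q^a-1}{q-1}\epsilon_{f_h}\Big).$$
Multiplying by $v^{1+a-b}$ proves (3) for $h+1$.

For flags of a fixed type, $\{(f,f,w):w\in f_h\}$ is a smooth orbit closure. So $\phi_d(L_h1_\mu)$ is zero or a power of $v$ times an IC basis element.

### The intermediate flag

Let $(A,\Delta)$ be a decorated matrix, and put $I=I(\Delta)$ and $h=\vartheta(\Delta)$. Define
$$c(i,j)=\begin{cases}\min(i,j)&\text{if }(i,j)\in I,\\ \max(i,j)&\text{if }(i,j)\notin I.\end{cases}$$
Since $I$ is a lower set whose diagonal cells are $(1,1),\dots,(h,h)$, we have:

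- $c$ is order preserving, and $c(i,j)<c(i',j')$ whenever $i<i'$ and $j<j'$;
- $c(i,j)\le h$ if and only if $(i,j)\in I$.

For a pair with $\operatorname{pos}(f,f')=A$, define a flag $g^\circ$ by
$$g^\circ_k=\sum_{c(i,j)\le k}f_i\cap f'_j=\bigoplus_{c(i,j)\le k}V_{ij}.$$
Then $g_h^\circ=W_\Delta$. Put $A'=\operatorname{pos}(f,g^\circ)$ and $A''=\operatorname{pos}(g^\circ,f')$.

The entry $a_{ij}$ contributes to the cell $(i,c(i,j))$ of $A'$ and to the cell $(c(i,j),j)$ of $A''$. Since $c(i,j)\in\{i,j\}$, we get $\|A'\|+\|A''\|=\|A\|$. Also, adding $\mathrm{Id}$ to $A$ adds $\mathrm{Id}$ to both $A'$ and $A''$.

**Lemma 1.** *Let $f,g,f'$ be any flags with $\operatorname{pos}(f,g)\le A'$ and $\operatorname{pos}(g,f')\le A''$. Then $\operatorname{pos}(f,f')\le A$. If equality holds, then $g=g^\circ$.*

*Proof.* Fix $(i,j)$ and put $k=c(i,j)$. Then
$$\begin{aligned}\dim(f_i\cap f'_j)&\ge\dim(f_i\cap g_k\cap f'_j)\\&\ge\dim(f_i\cap g_k)+\dim(g_k\cap f'_j)-\dim g_k\\&\ge r_{ik}(A')+r_{kj}(A'')-\dim g_k\;=\;r_{ij}(A).\end{aligned}$$
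The last equality is inclusion–exclusion. Indeed, every cell with $c\le k$ lies in the first $i$ rows or the first $j$ columns, and every cell lying in both has $c\le k$.

If $\operatorname{pos}(f,f')=A$, the first inequality is an equality, so $f_i\cap f'_j\subseteq g_{c(i,j)}$ for all $i,j$. Hence $g^\circ_k\subseteq g_k$ for all $k$, and the dimensions agree. ∎

For fixed $f$, the pairs $(g,f')$ with positions exactly $A',A''$ form an irreducible variety of dimension $\ell(A')+\ell(A'')$. By Lemma 1, the locus $\operatorname{pos}(f,f')=A$ is a nonempty open subset, and it maps bijectively onto $\{f':\operatorname{pos}(f,f')=A\}$. Therefore $\ell(A')+\ell(A'')=\ell(A)$.

By (3),
$$(u_{A'}L_hu_{A''}1_\lambda)(f,f')=\sum_g u_{A'}(f,g)\,\epsilon_{g_h}\,(u_{A''}1_\lambda)(g,f').$$
By (Q1) and Lemma 1, this vanishes unless $\operatorname{pos}(f,f')\le A$, and it equals $v^{-\ell(A)}\epsilon_{W_\Delta}$ in position $A$. Put $s=\dim W_\Delta=\sum_{(i,j)\in I}a_{ij}$. Since $\ell(A,\Delta)=\ell(A)+s$, the product is $v^{-s}[A,\Delta]+$ lower terms. We may therefore take
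$$m_\alpha=v^{\,s-h\lfloor d/n\rfloor}\,u_{A'}L_hu_{A''}1_\lambda.$$
Adding $\mathrm{Id}$ to $A$ increases $s$ by $h$ and $d$ by $n$, so this element depends only on $\alpha$. ∎

## 4. Fixed dimension: proof of Proposition B

### The coaction on functions

This is Lusztig's construction [Lu2], extended to vectors as in [FMZ]. Write $V=V^1\oplus V^2$ with $\dim V^i=d_i$. For a flag $f$ and a vector $w$, put $f^1=f\cap V^1$, and let $f^2,w^2$ be the projections to $V^2$. Define
$$\tilde\rho(z)(f^1,g^1;f^2,g^2,w^2)=\sum_{(g,w)\mapsto(g^1,g^2,w^2)}z(f,g,w),\tag{5}$$
where $f$ is any flag inducing $(f^1,f^2)$. The group $1+\operatorname{Hom}(V^2,V^1)$ acts transitively on the choices of $f$ and preserves the range of summation, so the choice does not matter. Grouping the terms of a convolution by the images of the middle flag and vector shows that $\tilde\rho$ is multiplicative.

Let $H_i$ be diagonal with $H_i(f,f)=v^{|f|_i}$. Counting hyperplanes in $f_i/f_{i-1}$ and lines in $f_{i+1}/f_i$ gives
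$$\tilde\rho(E_i)=E_i\otimes H_i+H_i^{-1}\otimes E_i,\qquad\tilde\rho(F_i)=F_i\otimes H_{i+1}^{-1}+H_{i+1}\otimes F_i.$$
Also $\tilde\rho(1_\lambda)=\sum_{\lambda^1+\lambda^2=\lambda}1_{\lambda^1}\otimes1_{\lambda^2}$. Uniform measures push forward to uniform measures, so $\tilde\rho(L)=1\otimes L$.

Let $\rho$ be $\tilde\rho$ multiplied by $v^{t(f)-t(g)}$, where $t(f)=\sum_{i\le j}|f^2|_i\,|f^1|_j$. This conjugation turns the formulas above into those defining the coaction on $M$. Hence $\rho\,\phi_d=(\phi_{d_1}\otimes\phi_{d_2})\rho$ in every specialization.

By Proposition A, the map $\phi_d:\dot M_{\mathcal A}\to\mathcal M_d$ is onto. The same identity therefore defines $\rho$, and hence $\tilde\rho$, over $\mathcal A$.

### Stalks and traces

**Lemma 2.** *Every $\mathcal C_o$ is pointwise pure: its stalks in degree $i$ have weight $i$.*

*Proof.* We use the contraction argument of [KL]. Represent an orbit $(A,\Delta)$ by $y=(f,f',w)$ with $w\in\bigoplus_{(i,j)\in\Delta}V_{ij}$. Let $\mathbb G_m$ act on $V_{ij}$ with weight
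$$\gamma(i,j)=\min_{(k,l)\in\Delta}\max(i-k,\,j-l),$$
or with weight $i$ if $\Delta=\emptyset$. The weight is zero on $\Delta$, is positive outside $I(\Delta)$, and increases strictly when both coordinates increase.

Thus $\mathbb G_m$ fixes $y$. The normal space to the orbit at $y$ is an extension of
$$\mathfrak{gl}(V)/(\mathfrak p_f+\mathfrak p_{f'})=\bigoplus_{i<k,\ j<l}\operatorname{Hom}(V_{ij},V_{kl})$$
by $V/(\mathfrak p_f\cap\mathfrak p_{f'})w=V/W_\Delta$, where $\mathfrak p_f$ is the stabilizer of $f$ in $\mathfrak{gl}(V)$. All its weights are positive.

The big cells around $f$ and $f'$, together with $V$, give a chart centred at $y$ in which the action is linear. A stable linear complement $S$ to the tangent space of the orbit is then a transversal slice contracted to $y$. The map $G\times S\to Y$ is smooth, so $\mathcal C_o|_S$ is pure of weight zero. Contraction identifies its stalk at $y$ with $R\Gamma(S,\mathcal C_o)$. The former has weights $\le0$ and the latter has weights $\ge0$. ∎

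Say that a complex $K$ *represents* $z\in\mathcal M_d$ if $K$ is equivariant and pure of weight zero, and its Frobenius trace functions are the specializations of $z$. We use the same term for $z\in\mathcal S_{d_1}\otimes\mathcal M_{d_2}$ and complexes on the corresponding product variety.

**Lemma 3.** *An element represented by a complex is positive. The complex $\mathcal C_o$ represents $v^{\ell(o)}\{o\}$.*

*Proof.* Suppose $K$ represents $z=\sum z_oe_o$. Since stabilizers are connected, $K$ is an iterated extension of weight-zero shifts and twists of the $\mathcal C_o$, or of their external products. So it is pointwise pure by Lemma 2.

At an $\mathbb F_q$-point $y$ of $o$, for all $r\ge1$,
$$\sum_i(-1)^i\operatorname{tr}(\mathrm{Fr}^r,\mathcal H^i_yK)=z_o(\pm q^{r/2}).$$
In particular $z_o\in\mathbb Z[v^{\pm2}]$. The sequences $(\xi^r)_r$ for distinct nonzero $\xi$ are linearly independent, and eigenvalues in different degrees are distinct. It follows that

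$(*)$ the odd stalks vanish, and Frobenius has only the eigenvalue $q^j$ in degree $2j$.

Hence $z_o=\sum_i\dim\mathcal H^i_y(K)\,v^i$. Geometrically $K$ is a direct sum of shifted IC complexes, so $z$ is positive.

For the second assertion we use a Demazure-type variety, as in [Tr]. Up to a power of $v$, the monomial of §3 attached to $o$ counts points in the fibres of a map $\pi:Z\to Y$. A point of $Z$ is a chain of flags, with one step for each divided power, together with a vector in the $h$-th subspace of one specified flag. The map keeps the two end flags and the vector.

The variety $Z$ is a vector bundle over an iterated Grassmannian bundle, so it is smooth and irreducible. The map $\pi$ is projective, and its image is $\bar o$ by Proposition A. Thus $\pi_*\bar{\mathbb Q}_\ell$ represents a multiple of the monomial and satisfies $(*)$. Its summand $\mathcal C_o$ then satisfies $(*)$ as well, which proves the assertion. ∎

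### Positivity

For (i), let $o'$ be an undecorated orbit. On the variety of quadruples $(f,g,f',w)$, take the tensor product of the pullbacks of $\mathcal C_{o'}$ from $(f,g)$ and of $\mathcal C_o$ from $(g,f',w)$. Locally over $g$ it is an external product, so it is pure. Its pushforward along the proper map forgetting $g$ represents $v^{\ell(o')+\ell(o)}\{o'\}\{o\}$. This product is positive by Lemma 3. The other order is symmetric.

For (ii), fix a split flag $f=f^1\oplus f^2$. Restriction to a fixed first flag identifies equivariant complexes with complexes equivariant for its stabilizer, and it preserves purity. Let $t\in\mathbb G_m$ act by $t$ on $V^1$ and by $1$ on $V^2$. On $\{f\}\times X\times V$, the limit map as $t\to0$ is
$$(g,w)\longmapsto(g^1\oplus g^2,\;w^2).$$
So the sum (5) is the effect of $\pi_!\iota^*$ on trace functions. This functor preserves equivariance under the stabilizers of $f^1$ and $f^2$. By (Q5), the element $\tilde\rho(v^{\ell(o)}\{o\})$ is represented by a complex, so it is positive by Lemma 3. Each component of $\rho$ differs from that of $\tilde\rho$ by a power of $v$. ∎

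## 5. Separation: proof of Proposition C

Put $D=\binom{2n}n$, the number of antichains in $\{1,\dots,n\}^2$. We show that $M$ is generated by at most $D$ elements as a left $U$-module. The monomials then leave no room for a kernel. The role of exterior powers is suggested by the classification of simple modules in [GR].

### A finite-dimensional subalgebra

In this section tensor products use the coproduct of [Lu1], which is opposite to $\rho|_U$. The adjoint action
$$K_i\cdot x=K_ixK_i^{-1},\qquad E_i\cdot x=E_ix-K_ixK_i^{-1}E_i,\qquad F_i\cdot x=(F_ix-xF_i)K_i$$
makes $M$ a $U$-module algebra. The defining relations say that $L$ has weight zero and is killed by $E_1^2$, $F_1^2$, and $E_i,F_i$ for $i\ge2$.

Let $N$ be the natural module, with weight basis $x_1,\dots,x_n$ starting from the highest weight. Let $N'$ be its dual, with weight basis $y_1,\dots,y_n$ starting from the lowest weight. By (Q6) there is a $U$-map
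$$Z=N'\otimes N\longrightarrow M,\qquad y_1\otimes x_1\longmapsto L.$$
Let $C$ be the unital subalgebra generated by its image.

**Lemma 4.** $\dim C\le D$.

*Proof.* Let $C_h$ be the span of products of at most $h$ elements of the image of $Z$. Let $R\subseteq Z\otimes Z$ be the submodule of tensors whose product lies in $C_1$.

Up to scalars, $y_2\otimes x_1$ and $y_1\otimes x_2$ map to $e=E_1\cdot L$ and $e'=F_1\cdot L$. The defining relations give
$$L^2=L,\qquad Le=0,\qquad eL=e,\qquad Le'=e',\qquad e'L=0.$$
So $R$ contains the five tensors $y_a\otimes x_b\otimes y_c\otimes x_d$ in which at most one index is $2$ and the others are $1$.

We may extend scalars to $\mathbb Q(v^{1/n})$. The braiding $N\otimes N'\to N'\otimes N$ of [Lu1, Ch. 32] sends $x_b\otimes y_c$ to a nonzero multiple of $y_c\otimes x_b$ if $b=1$ or $c=1$. Use it to identify $Z^{\otimes h}$ with $N'^{\otimes h}\otimes N^{\otimes h}$.

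Decompose $N^{\otimes2}=S\oplus\Lambda$ and $N'^{\otimes2}=S'\oplus\Lambda'$ into quantum symmetric and exterior squares. The highest vector of $S$ is $x_1\otimes x_1$, and that of $\Lambda$ is a combination of $x_1\otimes x_2$ and $x_2\otimes x_1$. The lowest vectors of $S',\Lambda'$ have the same form in the $y_i$. By (Q6), the span of the five tensors contains generators of $S'\otimes S$, $S'\otimes\Lambda$ and $\Lambda'\otimes S$. Hence
$$R\supseteq S'\otimes N^{\otimes2}+N'^{\otimes2}\otimes S.$$

The surjection $Z^{\otimes h}\to C_h/C_{h-1}$ kills $R$ in any two adjacent positions. By naturality of the braiding, it kills $S'$ in any two adjacent positions of $N'^{\otimes h}$, and $S$ in any two adjacent positions of $N^{\otimes h}$. It therefore factors through the product of quantum exterior powers $\Lambda^hN'\otimes\Lambda^hN$. Thus $\dim C\le\sum_h\binom nh^2=D$. ∎

### Counting

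Let $U_k$ be the span of words containing at most $k$ letters $E_i,F_i$. Since $C$ is stable under the adjoint action, $CU_k\subseteq U_kC$. Hence $M=UC$. Choose $k_0$ so that all $L_h$ lie in $U_{k_0}C$.

By the PBW theorem, $\dim U_k1_\mu$ is the number $p(k)$ of nonnegative integer matrices with zero diagonal and $\|A\|\le k$. This number is asymptotic to a positive constant times $k^{n^2-n}$.

Fix $\lambda$ and a weight basis $(c_s)$ of $C$. Consider the surjection of left $\dot U$-modules
$$Q=\bigoplus_s\dot U1_{\lambda+\operatorname{wt}c_s}\longrightarrow\dot M1_\lambda,\qquad(u_s)\longmapsto\sum_su_sc_s1_\lambda.$$
Let $J$ be the kernel of its composite with $(\phi_d)_d$. It suffices to show that $J=0$.

Let $Q_k\subset Q$ be the subspace of tuples with entries of degree at most $k$. By Lemma 4, $\dim Q_k\le Dp(k)$. The image of $Q_k$ contains every $m_\alpha$ whose column sums represent $\lambda$ and for which $\|A\|\le k-k_0$. By Proposition A, these monomials remain linearly independent under $(\phi_d)_d$.

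If all off-diagonal entries of $A$ are positive, then all $D$ antichains are allowed. So there are at least $Dp(k-k_1)$ such monomials, for a constant $k_1$. Therefore
$$\dim(J\cap Q_k)\le D\,\big(p(k)-p(k-k_1)\big)=o(p(k)).\tag{6}$$

Suppose $J\ne0$, and choose $0\ne z=1_\mu z\in J\cap Q_{k_2}$. The map $u\mapsto uz$ is injective on $\dot U1_\mu$, because terms of top degree multiply in the domain $U^-\otimes U^+$. Hence $\dim(J\cap Q_k)\ge p(k-k_2)$, which contradicts (6). ∎
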